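\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\mom}{\mathsf{m}}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Spectrum of the Weil-Petersson curvature operator]
{The spectrum of the Weil-Petersson curvature operator on the universal Teichm\"uller space}
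\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Weil-Petersson curvature operator $Q$ of the universal Teichm\"uller space is, off its kernel, an explicit elementary function of the Laplacian of the hyperbolic plane. With the Ricci curvature normalized to be $-\frac{13}{12\pi}$, we prove:
\begin{enumerate}
\item The spectrum of $Q$ is the interval $[\frac{17}{16}-\frac{64}{15\pi},0]$.
\item Off its kernel, $Q$ has purely absolutely continuous spectrum of infinite multiplicity.
\item The sectional curvatures fill exactly the interval $[-\frac{11}{30\pi},0)$.
\end{enumerate}
We also prove that every totally geodesic submanifold of finite dimension has dimension at most one. In particular, real and complex hyperbolic spaces admit no totally geodesic immersion into the universal Teichm\"uller space, which answers a question of Huang and Wu for this space.
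\end{abstract}

\maketitle

\section{Introduction}

\subsection{Weil-Petersson curvature}
The curvature tensor of the Weil-Petersson metric on the Teichm\"uller space of a closed surface was computed by Tromba and Wolpert \cite{Tro86,Wlp86}. Their formula shows that the sectional curvature is negative. Wu \cite{Wu14} deduced from it that the curvature operator is non-positive, and lower bounds for the various curvatures were obtained in \cite{Teo09,WW18,BW21}, among other works.

The universal Teichm\"uller space carries a Hilbert manifold structure $T_H(1)$, due to Takhtajan and Teo \cite{TT06}, on which the Weil-Petersson metric is a homogeneous K\"ahler metric. They extended the Tromba-Wolpert formula to $T_H(1)$ and proved that the sectional curvature is negative and the Ricci curvature is $-\frac{13}{12\pi}$. On the submanifold of smooth circle diffeomorphisms the curvature tensor had been computed earlier, in a Fourier basis, by Kirillov-Yuriev \cite{KY87} and Bowick-Rajeev \cite{BR87}. Teo \cite{Teo09} showed that the sectional curvature of $T_H(1)$ is at least $-\frac{3}{2\pi}$ and has supremum $0$.

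The closest work to ours is that of Huang and Wu \cite{HW18}. They proved that the curvature operator of $T_H(1)$ is non-positive, found its kernel, and showed that it is bounded and not compact. They used the kernel to exclude totally geodesic immersions of quaternionic hyperbolic spaces and of the Cayley plane, and asked whether real or complex hyperbolic spaces can be so immersed. In this paper we compute the operator and answer that question.

\subsection{Main results}
Let $\Delta$ be the Laplacian of the unit disk $\D$ with the metric of curvature $-1$, so that $-\Delta$ has spectrum $[\frac14,\infty)$. For $\kappa\ge\frac14$ set
\begin{equation}\label{r}
r(\kappa)=\frac{12(\kappa+1)}{\pi\kappa(\kappa+2)(\kappa+6)}-\frac{\kappa+4}{4\cosh\big(\pi\sqrt{\kappa-1/4}\big)} .
\end{equation}
By homogeneity it is enough to study the curvature operator $Q$ at the origin of $T_H(1)$, whose stabilizer contains the M\"obius group $\PSU(1,1)$. The complex structure splits the exterior square of the tangent space into its invariant part $\Lambda^+$ and its anti-invariant part $\Lambda^-$. As on any K\"ahler manifold, $Q$ vanishes on $\Lambda^-$ and preserves $\Lambda^+$. Our normalizations are given in \S2.

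\begin{theorem}\label{mt-1}
There is a $\PSU(1,1)$-equivariant unitary map $U:\Lambda^+\otimes\C\to L^2(\D)$ such that
\[
U\,Q\,U^{-1}=-r(-\Delta).
\]
\end{theorem}

This determines $Q$ up to unitary equivalence.

\begin{theorem}\label{mt-2}
Let $r_0=\frac{64}{15\pi}-\frac{17}{16}=0.2956\ldots$.
\begin{enumerate}
\item The spectrum of $Q$ is $[-r_0,0]$. In particular $\|Q\|=r_0$.
\item On $\Lambda^+$ the spectrum is purely absolutely continuous, of uniform infinite multiplicity.
\item The only eigenvalue of $Q$ is $0$, with eigenspace $\Lambda^-$. The norm of $Q$ is not attained.
\end{enumerate}
\end{theorem}

Theorem \ref{mt-2} contains the three theorems of \cite{HW18} on the curvature operator. The operator in that paper is $\tilde Q=4Q$ (Remark \ref{norm}), so the bound $16\sqrt{3/\pi}=15.63\ldots$ proved there is replaced by the exact value
\[
\|\tilde Q\|=\frac{256}{15\pi}-\frac{17}{4}=1.182\ldots .
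\]

The sectional curvatures are the values of the quadratic form of $Q$ on decomposable unit bivectors. For these we obtain the optimal form of Teo's bound.

\begin{theorem}\label{mt-3}
The set of sectional curvatures of $T_H(1)$ is $[-\frac{11}{30\pi},0)$. At the origin, the minimum is attained exactly on the complex lines spanned by the Beltrami differentials
\[
\frac{(1-|z|^2)^2}{(1-a\bar z)^4},\qquad a\in\D .
\]
\end{theorem}

Our last result needs neither symmetry nor completeness of the source.

\begin{theorem}\label{mt-4}
No Riemannian manifold of finite dimension $n\ge2$ admits a totally geodesic isometric immersion into $T_H(1)$.
\end{theorem}

\begin{cor}
For every scaling of the metric, no open subset of $\mathbb{H}^n$ $(n\ge2)$ or of $\mathbb{CH}^n$ $(n\ge1)$ can be totally geodesically immersed in $T_H(1)$.
\end{cor}

Both restrictions on the dimension in Theorem \ref{mt-4} are necessary; see Remark \ref{last}.

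\subsection{Methods in the proofs}
We regard $\Lambda^+\otimes\C$ as the space of Hilbert-Schmidt operators on the tangent space. As a representation of $\PSU(1,1)$ this space is known to be $L^2(\D)$ \cite{Rep78}, and an intertwiner is given by the polar decomposition of Berezin's symbol map \cite{Ber75,OO96}. Since $Q$ is equivariant, it is determined by its value on one rank one projection, and we compute that value in closed form. Jacobi's product formula then shows that $r$ is completely monotone.

For Theorem \ref{mt-3} we pass to the tensor square of the tangent space, as in the work of Lieb and Solovej on coherent states \cite{LS21}, and apply the Perron-Frobenius theorem.

For Theorem \ref{mt-4}, the Jacobi operators of a finite-dimensional totally geodesic submanifold are invertible, so each tangent vector is a value of the curvature tensor. This forces the associated quadratic differential $q$ to be continuous on $\overline\D$, with a uniform bound on $\int_{S^1}|q|^{1/2}$. That bound controls the classical invariant $\int|\mom|^{1/2}$ of the momentum $\mom$ under circle diffeomorphisms (see \cite{KW09}). It then yields nonzero bounded Killing fields on a complete manifold of negative curvature, which is impossible.

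\subsection{Plan of the paper}
In \S2 we fix notation and state the facts that we quote. Theorems \ref{mt-1} and \ref{mt-2} are proved in \S3, Theorem \ref{mt-3} in \S4, and Theorem \ref{mt-4} in \S5.

\section{Preliminaries}

\subsection{Harmonic Beltrami differentials}
On $\D$ we write
\[
u=1-|z|^2,\qquad dA=4u^{-2}\,dx\,dy,\qquad \Delta=u^2\partial_z\partial_{\bar z},\qquad L=-\Delta .
\]
Function spaces on $\D$ refer to $dA$. The operator $D=2(2-\Delta)^{-1}$ is positive and self-adjoint. Its kernel $G(z,w)$ is positive, depends only on the hyperbolic distance, and satisfies $\int G(z,w)\,dA(w)=1$.

Let $H\subset L^2(\D)$ be the closed subspace of functions $\mu=\frac14u^2\bar q$ with $q$ holomorphic. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ product and norm. The functions
\[
e_m=c_mu^2\bar z^m,\qquad c_m=\sqrt{\frac{(m+1)(m+2)(m+3)}{8\pi}},\qquad m\ge0,
\]
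form an orthonormal basis of $H$. So the orthogonal projection $P:L^2(\D)\to H$ has kernel
\begin{equation}\label{K}
K(z,w)=\sum_m e_m(z)\overline{e_m(w)}=\frac{3}{4\pi}\,\frac{u(z)^2u(w)^2}{(1-\bar zw)^4},
\end{equation}
and
\begin{equation}\label{sup}
\sup_\D|\mu|^2\le\frac{3}{4\pi}\|\mu\|^2\qquad(\mu\in H).
\end{equation}
The group $\PSU(1,1)$ acts unitarily on $H$ by $\mu\mapsto(\mu\circ\gamma)\overline{\gamma'}/\gamma'$.

\subsection{The universal Teichm\"uller space}
A point of $T_H(1)$ is a class $[\psi]$ of quasisymmetric homeomorphisms of $S^1$, modulo post-composition with M\"obius maps. Each class has one \emph{normalized} representative, fixing $\pm1$ and $-\bi$. Let $o=[\mathrm{id}]$, and let $T_0(1)$ be the component of $o$. The tangent space at $o$ is $H$. As in \cite{Wlp86,TT06,Teo09}, curvatures refer to the Riemannian metric
\[
g(\mu,\nu)=2\re\langle\mu,\nu\rangle ,
\]
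whose norm we denote by $|\cdot|_g$.

To $\mu=\frac14u^2\bar q\in H$, with $q=\sum a_mz^m$, corresponds the vector field on $S^1$ obtained by solving $\bar\partial w=\mu$ with $w$ tangent to the circle. It is $v\,\partial_\theta$, where $v=\sum v_ne^{\bi n\theta}$ is real and
\begin{equation}\label{vn}
v_n=\frac{\bi\,a_{n-2}}{2(n^3-n)}\qquad(n\ge2).
\end{equation}
This identifies $H$ with the vector fields of Sobolev class $H^{3/2}$ modulo the M\"obius fields \cite{NV90,TT06}. Suppose that $\sum|a_m|<\infty$, and let $\tilde\mu\in H$ correspond to $\tilde v$. Then Parseval's formula gives
\begin{equation}\label{pair}
g(\mu,\tilde\mu)=\int_{S^1}\mom_\mu\,\tilde v\,d\theta,\qquad\text{where}\quad \mom_\mu=-\im\big(z^2q(z)\big)\big|_{S^1}.
\end{equation}

We use the following known facts.
\begin{enumerate}
\item[(T1)] The right translations $\tau_\phi[\psi]=[\psi\circ\phi]$ are holomorphic isometries of $T_H(1)$, and the sectional curvature is negative \cite{TT06}.
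\item[(T2)] The metric is real analytic. Indeed, on $T_0(1)$ a multiple of $\log\det(I-BB^*)$ is a K\"ahler potential, where the Grunsky operator $B$ is a Hilbert-Schmidt strict contraction depending holomorphically on the point \cite[Chapter 2]{TT06}.
\item[(T3)] For a tangent vector $Y$ at $[\psi]$, with $\psi$ normalized, put $\mu_Y=d\tau_\psi^{-1}Y\in H$. Let $v_Y$ be the corresponding vector field vanishing at $\pm1,-\bi$. The map sending a point of $T_0(1)$ to its normalized representative in $C(S^1,\C)$ is smooth, and its differential sends $Y$ to the vector field $v_Y\circ\psi$ along $\psi$. This is the Ahlfors-Bers theorem on dependence on parameters \cite{AB60}, read in the charts of \cite{TT06}.
\item[(T4)] If $\eta$ is a vector field of class $H^{3/2}$ on $S^1$, with flow $\chi_s$, then $s\mapsto[\chi_s]$ is a $C^1$ curve in $T_0(1)$ with initial velocity $\eta$ \cite[Theorem 1.2]{ST20}.
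\end{enumerate}

\subsection{The curvature operator}
By \cite{TT06}, the curvature tensor at $o$ is
\begin{equation}\label{ct}
R_{i\bar jk\bar\ell}=\int_\D D(\mu_i\bar\mu_j)\,\mu_k\bar\mu_\ell\,dA+\int_\D D(\mu_i\bar\mu_\ell)\,\mu_k\bar\mu_j\,dA .
\end{equation}
The sign is such that the holomorphic sectional curvature along $\mu_i$ is $-R_{i\bar ii\bar i}$ when $\|\mu_i\|=1$. In real terms,
\begin{equation}\label{realR}
R(\mu,\nu)\beta=P\big(D(\nu\bar\mu-\mu\bar\nu)\,\beta+D(\beta\bar\mu)\,\nu-D(\beta\bar\nu)\,\mu\big).
\end{equation}

\begin{Def}
Let $\wedge^2H$ be the Hilbert exterior square of the real Hilbert space $(H,g)$, in which $X\wedge Y$ has norm one for orthonormal $X,Y$. The \emph{curvature operator} is defined by
\[
\langle Q(X\wedge Y),Z\wedge W\rangle=g(R(X,Y)W,Z).
\]
\end{Def}

Let $\Ecal=H\otimes\overline H$ be the space of Hilbert-Schmidt operators on $H$. We identify these with their kernels $\Phi(z,w)$, so that $\mu\otimes\bar\nu$ is $\mu(z)\overline{\nu(w)}$. The \emph{symbol} of $\Phi$ is $\sigma\Phi(z)=\Phi(z,z)$. Define $\Rcal:\Ecal\to\Ecal$ by
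\begin{equation}\label{Rcal}
\langle\Rcal\Phi,\Psi\rangle=\int_\D D(\sigma\Phi)\,\overline{\sigma\Psi}\,dA+\iint_{\D\times\D}G\,\Phi\,\overline\Psi\,dA\,dA .
\end{equation}
By \eqref{sup}, $\int\sup_w|\Phi(z,w)|^2dA(z)\le\frac{3}{4\pi}\|\Phi\|^2$. Hence $\sigma:\Ecal\to L^2(\D)$ and $\Rcal$ are bounded; this is the argument of \cite{WW18,HW18}. The operator $\Rcal$ is self-adjoint, and both maps commute with $\PSU(1,1)$.

Consider the real linear map
\[
\iota(\mu\wedge\nu)=\bi(\mu\otimes\bar\nu-\nu\otimes\bar\mu).
\]
In the $g$-orthonormal basis $x_j=e_j/\sqrt2$, $y_j=\bi e_j/\sqrt2$ we have
\[
\iota(x_j\wedge x_k)=\iota(y_j\wedge y_k)=\tfrac{\bi}{2}(e_j\otimes\bar e_k-e_k\otimes\bar e_j),\qquad
\iota(x_j\wedge y_k)=\tfrac12(e_j\otimes\bar e_k+e_k\otimes\bar e_j).
\]
So $\iota$ vanishes on $\Lambda^-$ and maps $\Lambda^+$ isometrically onto the self-adjoint elements of $\Ecal$. Formula \eqref{realR} says that
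\begin{equation}\label{QR}
\langle Q\omega,\omega'\rangle=-\langle\Rcal\,\iota\omega,\iota\omega'\rangle\qquad(\omega,\omega'\in\wedge^2H).
\end{equation}
Thus $\iota$ identifies $\Lambda^+\otimes\C$ with $\Ecal$, and $Q$ with $-\Rcal$.

\begin{remark}\label{norm}
In \cite{HW18} the same tensor is used, but the vectors $e_j,\bi e_j$, of $g$-length $\sqrt2$, are taken to be orthonormal. This halves the norm of a bivector, so the operator there is $\tilde Q=4Q$.
\end{remark}

\section{The spectrum}
Throughout this section $\kappa=\frac14+\lambda^2$ with $\lambda\ge0$, and
\[
p(\kappa)=\kappa(\kappa+2)(\kappa+6),\qquad E_m=e_m\otimes\bar e_m .
\]

\subsection{Preparation}
We quote two facts on the Fourier transform of the hyperbolic plane \cite{Hel84}. First, $L$ is unitarily equivalent to multiplication by $\kappa$ on $L^2((\frac14,\infty),d\kappa;\ell^2)$. Second, an integrable kernel depending only on the distance defines a function of $L$, whose value at $\kappa$ is the eigenvalue of the kernel on the function $y^{1/2+\bi\lambda}$ of the upper half-plane.

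The next lemma is known \cite{Ber75,Rep78,OO96}. We include the proof to fix the constants.

\begin{lem}\label{berezin}
The $\PSU(1,1)$-translates of $E_0$ span a dense subspace of $\Ecal$. Moreover
\[
\sigma\sigma^*=b(L),\qquad b(\kappa)=\frac{p(\kappa)}{16\cosh\pi\lambda},
\]
and $\sigma=b(L)^{1/2}U$ for an equivariant unitary map $U:\Ecal\to L^2(\D)$.
\end{lem}

\begin{proof}
The function $\Phi(z,w)u(z)^{-2}u(w)^{-2}$ is antiholomorphic in $z$ and holomorphic in $w$. It is therefore determined by its values on the diagonal, and $\sigma$ is injective. We have $\sigma\Phi(0)=\frac{3}{4\pi}\langle\Phi,E_0\rangle$. So an element orthogonal to all translates of $E_0$ has zero symbol, which proves the first claim.

The operator $\sigma\sigma^*$ has kernel $|K(z,w)|^2$. In the upper half-plane, with $s=\frac12+\bi\lambda$, we find
\begin{align*}
b(\kappa)&=\Big(\frac{3}{4\pi}\Big)^2\iint\Big(\frac{4y}{x^2+(1+y)^2}\Big)^4y^{s}\,\frac{dx\,dy}{y^2}
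=\frac{45}{\pi}\int_0^\infty\frac{y^{s+2}\,dy}{(1+y)^7}\\
&=\frac{\Gamma(s+3)\Gamma(4-s)}{16\pi}=\frac{p(\kappa)}{16\cosh\pi\lambda}.
\end{align*}
Since $b>0$, the adjoint $\sigma^*$ is injective too. Hence the partial isometry $U$ in the polar decomposition of $\sigma$ is unitary. It is equivariant because $\sigma$ is.
\end{proof}

We need two elementary identities, valid for integers $k\ge1$ and $m\ge0$:
\begin{gather}
\Delta(u^kz^m)=\big(k(k-1)u^k-k(k+m)u^{k+1}\big)z^m,\label{lap}\\
\int_\D u^k|e_m|^2\,dA=\frac{(k+2)!}{2(m+4)(m+5)\cdots(m+k+3)}.\label{beta}
\end{gather}
The first is a direct differentiation and the second is a beta integral. All $u^k$ lie in $L^2(\D)$, and hence by \eqref{lap} in the domain of $L$. From \eqref{lap} we obtain
\begin{equation}\label{powers}
Lu=u^2,\qquad (L+2)u^2=4u^3,\qquad (L+6)u^3=9u^4,
\end{equation}
and
\begin{equation}\label{Du4}
D(u^4z^m)=\frac{2}{3(m+3)}\Big(u^3+\frac{2u^2}{m+2}\Big)z^m .
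\end{equation}

\begin{lem}\label{RE0}
We have $\Rcal E_0=\sum_{m\ge0}R_mE_m$, where
\[
\pi R_m=\frac{2}{m+2}-\frac{1}{m+3}-\frac{2}{m+4}+\frac{1}{m+5}.
\]
In particular $R_0=\frac{11}{30\pi}$.
\end{lem}

\begin{proof}
The operator $\Rcal E_0$ is invariant under rotations, so it is diagonal in the basis $\{e_m\}$. By \eqref{Rcal} its entries are
\[
R_m=\int D(|e_0|^2)|e_m|^2\,dA+\int D(e_0\bar e_m)\,e_m\bar e_0\,dA .
\]
We use $c_0^2=\frac{3}{4\pi}$, \eqref{Du4} and \eqref{beta}. The first integral equals
\[
\frac{1}{6\pi}\int(u^2+u^3)|e_m|^2dA=\frac1\pi\Big(\frac{7}{m+4}-\frac{12}{m+5}+\frac{5}{m+6}\Big).
\]
The second equals
\begin{align*}
\frac{1}{2\pi(m+3)}\int\Big(u^3&+\frac{2u^2}{m+2}\Big)|e_m|^2dA
=\frac{6(7m+22)}{\pi(m+2)(m+3)\cdots(m+6)}\\
&=\frac1\pi\Big(\frac{2}{m+2}-\frac{1}{m+3}-\frac{9}{m+4}+\frac{13}{m+5}-\frac{5}{m+6}\Big).
\end{align*}
Adding the two gives the formula.
\end{proof}

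These components of the curvature tensor can also be read from \cite{KY87,BR87}. As a check, $\sum_mR_m=\frac{13}{12\pi}$, which is minus the Ricci curvature.

\subsection{Proof of Theorem \ref{mt-1}}

\begin{proof}
We must show that $\Rcal=U^{-1}r(L)U$. Both sides are bounded and equivariant, so by Lemma \ref{berezin} it suffices to compare them on $E_0$. Since $\sigma$ is injective and $\sigma U^{-1}r(L)U=r(L)\sigma$, the identity to be proved is
\begin{equation}\label{goal}
\sigma\Rcal E_0=r(L)\,\sigma E_0 .
\end{equation}

For a radial function $f\in L^2(\D)$ we have $\sigma^*f=\sum_m\big(\int f|e_m|^2dA\big)E_m$. By \eqref{beta},
\[
\sigma^*\Big(\frac u3+\frac{u^2}{12}\Big)=\sum_m\Big(\frac{2}{m+4}-\frac{1}{m+5}\Big)E_m .
\]
For the other two terms in Lemma \ref{RE0} we sum the series directly:
\begin{align*}
\sigma\sum_m\Big(\frac{2}{m+2}-\frac1{m+3}\Big)E_m
&=\frac{u^4}{8\pi}\sum_m(m+1)(m+4)|z|^{2m}\\
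&=\frac{u^4}{8\pi}\Big(\frac2{u^3}+\frac{2}{u^2}\Big)=\frac{u+u^2}{4\pi}.
\end{align*}
Using $\sigma\sigma^*=b(L)$ and $u^2=Lu$, we conclude that
\[
\sigma\Rcal E_0=\frac{1}{\pi}\Big(\frac{L+1}{4\pi}-\frac{(L+4)\,b(L)}{12}\Big)u .
\]
On the other hand, \eqref{powers} gives
\[
\sigma E_0=\frac{3}{4\pi}u^4=\frac{1}{48\pi}\,p(L)u .
\]
Now \eqref{goal} follows from
\[
\frac{48}{p(\kappa)}\Big(\frac{\kappa+1}{4\pi}-\frac{(\kappa+4)b(\kappa)}{12}\Big)=r(\kappa).\qedhere
\]
\end{proof}

\subsection{The range of the multiplier}
The two terms in \eqref{r} have opposite signs, so the behavior of $r$ is not visible from its definition.

\begin{pro}\label{mono}
There is a bounded continuous function $w>0$ on $(0,\infty)$ such that
\[
\pi r(\kappa)=\int_0^\infty e^{-\kappa x}w(x)\,dx .
\]
In particular $r>0$, $r'<0$, and $r(\kappa)\to0$ as $\kappa\to\infty$.
\end{pro}

\begin{proof}
Put $y=e^{-2x}\in(0,1)$. By Jacobi's identity,
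\[
\Theta(x):=\prod_{n\ge1}(1-y^n)^3=\sum_{j\ge0}(-1)^j(2j+1)e^{-j(j+1)x}.
\]
We integrate term by term over $[\epsilon,\infty)$ and let $\epsilon\to0$, using Abel's test. This gives
\[
\int_0^\infty e^{-\kappa x}\Theta(x)\,dx=\sum_{j\ge0}\frac{(-1)^j(2j+1)}{\lambda^2+(j+\frac12)^2}=\frac{\pi}{\cosh\pi\lambda},
\]
the last step being the partial fraction expansion of $1/\cosh$. Since $\Theta(0+)=0$, the Laplace transform of $\Theta'$ is $\kappa$ times that of $\Theta$. Also
\[
\frac{12(\kappa+1)}{p(\kappa)}=\frac1\kappa+\frac{3/2}{\kappa+2}-\frac{5/2}{\kappa+6}.
\]
So the formula holds with
\[
w=1+\tfrac32y-\tfrac52y^3-\Theta-\tfrac14\Theta'=(1-y)\big(1+\tfrac52y+\tfrac52y^2\big)-\Theta-\tfrac14\Theta' .
\]
To see that $w$ is positive and bounded, note that
\[
0<\Theta\le(1-y)^3(1-y^2),\qquad
0<\frac{\Theta'}{\Theta}=6\sum_{n\ge1}\frac{ny^n}{1-y^n}\le\frac{6y}{(1-y)^3}.
\]
Therefore
\[
0<\Theta+\tfrac14\Theta'\le(1-y^2)\big(1+\tfrac32y\big)=(1-y)\big(1+\tfrac52y+\tfrac32y^2\big),
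\]
and $w\ge(1-y)y^2>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt-2}]
We have $r(\frac14)=\frac{64}{15\pi}-\frac{17}{16}=r_0$. By Proposition \ref{mono}, $r$ is a diffeomorphism from $(\frac14,\infty)$ onto $(0,r_0)$. By Theorem \ref{mt-1} and a change of variable, $Q$ on $\Lambda^+\otimes\C$ is unitarily equivalent to multiplication by $x$ on $L^2((-r_0,0),dx;\ell^2)$. Since $Q=0$ on $\Lambda^-$, all three statements follow.
\end{proof}

\section{Sectional curvature}

\subsection{The tensor square}
We regard $H\otimes H$ as a space of functions on $\D\times\D$ and define a self-adjoint operator $\Scal$ on it by
\[
\langle\Scal\Psi,\Psi'\rangle=\iint_{\D\times\D}G\,\Psi\,\overline{\Psi'}\,dA\,dA .
\]
It is bounded for the same reason as $\Rcal$, and it commutes with the diagonal action of $\PSU(1,1)$. By rotation invariance it preserves each space
\[
W_n=\operatorname{span}\{e_j\otimes e_{n-j}:0\le j\le n\}.
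\]

\begin{lem}\label{positive}
In the basis $\{e_j\otimes e_{n-j}\}$, all entries of the matrix of $\Scal|_{W_n}$ are positive.
\end{lem}

\begin{proof}
The entries are $\int D(e_j\bar e_k)\,e_{n-j}\bar e_{n-k}\,dA$. Write $z=te^{\bi\theta}$ and $d=k-j$. Then
\[
e_j\bar e_k=f(t)e^{\bi d\theta},\qquad e_{n-j}\bar e_{n-k}=\tilde f(t)e^{-\bi d\theta},
\]
with $f,\tilde f>0$ on $(0,1)$. By the symmetries of $G$, we have $D(e_j\bar e_k)=\varphi(t)e^{\bi d\theta}$ with $\varphi$ real. It suffices to show that $\varphi>0$ on $(0,1)$.

For $d=0$ this follows from $G>0$. For $d\ne0$, the function $\varphi$ tends to $0$ at both ends of $(0,1)$, and
\[
\Big(2+\frac{d^2u^2}{4t^2}\Big)\varphi-\frac{u^2}{4}\Big(\varphi''+\frac{\varphi'}{t}\Big)=2f>0 .
\]
If $\varphi$ were not positive, it would have a non-positive interior minimum. There the left side would be at most $0$, a contradiction.
\end{proof}

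\begin{pro}\label{hol}
For every $\mu\in H$,
\[
\langle\Rcal(\mu\otimes\bar\mu),\mu\otimes\bar\mu\rangle=2\int_\D D(|\mu|^2)|\mu|^2\,dA\le\frac{11}{30\pi}\|\mu\|^4 .
\]
Equality holds if and only if $\mu$ is a multiple of $K_a=K(\cdot,a)$ for some $a\in\D$.
\end{pro}

\begin{proof}
The middle expression is $2\langle\Scal(\mu\otimes\mu),\mu\otimes\mu\rangle$. The vector $e_0\otimes e_0$ spans $W_0$, so it is an eigenvector of $\Scal$, with eigenvalue $R_0/2=\frac{11}{60\pi}$. Each $K_a$ is a multiple of a translate of $e_0$. Hence $K_a\otimes K_a$ is an eigenvector with the same eigenvalue.

Since $K_a=u(a)^2\sum c_ma^me_m$, the component of $K_a\otimes K_a$ in $W_n$ is, for $a\neq0$, a nonzero multiple of
\[
\Psi_n=\sum_{j=0}^nc_jc_{n-j}\,e_j\otimes e_{n-j}.
\]
So $\Psi_n$ is an eigenvector with positive coordinates. By Lemma \ref{positive} and the Perron-Frobenius theorem, $\frac{11}{60\pi}$ is the largest eigenvalue of $\Scal|_{W_n}$, and it is simple. This proves the inequality, and shows that equality holds exactly when $\mu\otimes\mu$ lies in the closed span of the $\Psi_n$.

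Write $\mu=\sum b_jc_je_j\ne0$. The last condition says that $b_jb_k$ depends only on $j+k$. Then $b_j^2=b_0b_{2j}$ forces $b_0\ne0$, and $b_0b_{j+1}=b_1b_j$ gives $b_j=b_0a^j$ for some $a$. Finally $|a|<1$ because $\mu\in H$.
\end{proof}

\subsection{Proof of Theorem \ref{mt-3}}

\begin{proof}
Let $\mu,\nu$ be $g$-orthonormal, and put
\[
\alpha=\frac{\mu-\bi\nu}{\sqrt2},\qquad\beta=\frac{\mu+\bi\nu}{\sqrt2}.
\]
Then $\iota(\mu\wedge\nu)=\alpha\otimes\bar\alpha-\beta\otimes\bar\beta$ and $\|\alpha\|^2+\|\beta\|^2=1$. Moreover
\[
\langle\Rcal(\alpha\otimes\bar\alpha),\beta\otimes\bar\beta\rangle=\int D(|\alpha|^2)|\beta|^2dA+\int D(\alpha\bar\beta)\,\overline{\alpha\bar\beta}\,dA\ge0 .
\]
By \eqref{QR} and Proposition \ref{hol},
\[
-\Sec(\mu,\nu)\le\frac{11}{30\pi}\big(\|\alpha\|^4+\|\beta\|^4\big)\le\frac{11}{30\pi}.
\]
Equality holds exactly when one of $\alpha,\beta$ is zero and the other is a multiple of some $K_a$. This means that the plane is $\C K_a$.

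The sectional curvature is negative by (T1), and its supremum is $0$ by \cite{Teo09}. Since the set of planes is connected, every value in $[-\frac{11}{30\pi},0)$ is taken.
\end{proof}

\section{Totally geodesic submanifolds}

\subsection{Technical lemmas}

\begin{Def}
Let $2\le n<\infty$ and $\delta>0$. A real subspace $V\subset H$ of dimension $n$ is \emph{$(n,\delta)$-admissible} if $R(V,V)V\subset V$ and every plane in $V$ has sectional curvature at most $-\delta$. We write
\[
V_1=\{\mu\in V:|\mu|_g\le1\},\qquad h(z)=\max_{\mu\in V_1}|\mu(z)| .
\]
\end{Def}

By \eqref{sup} we have $h\le1$. Expanding in an orthonormal basis of $V$ gives $\int h^2dA\le n$.

Let $\Kcal$ be the integral operator with the symmetric kernel $|K(z,w)|$. By M\"obius invariance, $\Kcal1=\frac{3}{4\pi}\int u^2dA=3$. The Forelli-Rudin estimate \cite[Theorem 1.7]{HKZ00} gives
\[
\int_\D u(w)^{3/2}|1-\bar zw|^{-4}\,dx\,dy\le Cu(z)^{-1/2},\qquad w=x+\bi y .
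\]
So there is a constant $A\ge3$ with
\begin{equation}\label{FR}
\Kcal u^{3/2}\le Au^{3/2}.
\end{equation}

\begin{lem}\label{fixed}
Let $V$ be $(n,\delta)$-admissible. Every $\mu\in V_1$ can be written as $\mu=PF$ with $|F|\le\frac4\delta\,h\,D(h^2)$. Consequently
\begin{equation}\label{hineq}
h\le\frac4\delta\,\Kcal\big(h\,D(h^2)\big),\qquad\int_\D h\,dA\le\frac{12n}{\delta}.
\end{equation}
\end{lem}

\begin{proof}
Since $n\geq2$, there is a $g$-unit vector $\beta\in V$ that is $g$-orthogonal to $\mu$. The symmetric operator $\nu\mapsto R(\nu,\beta)\beta$ preserves the $g$-orthogonal complement of $\beta$ in $V$, and its eigenvalues there are at most $-\delta$. Hence $\mu=R(\nu,\beta)\beta$ with $\nu\in V$ and $|\nu|_g\le1/\delta$. The first claim now follows from \eqref{realR} and $G>0$.

Taking the maximum over $\mu\in V_1$ gives the first inequality in \eqref{hineq}. The second follows by integration, since $h\le1$, $\Kcal1=3$ and $\int D(h^2)\,dA=\int h^2dA\le n$.
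\end{proof}

If $\mu=\frac14u^2\bar q=PF$, then by \eqref{K}
\begin{equation}\label{q}
q(z)=\frac3\pi\int_\D\frac{u(w)^2\,\overline{F(w)}}{(1-z\bar w)^4}\,dA(w).
\end{equation}

\begin{lem}[Regularity]\label{reg}
Let $\mathcal C\subset H$ be compact. There is a constant $C=C(\mathcal C,\delta)$ with the following property. If $V$ is $(n,\delta)$-admissible, $V_1\subset\mathcal C$ and $\mu=\frac14u^2\bar q\in V_1$, with $q=\sum a_mz^m$, then
\[
\sum_m(m+1)^{1/4}|a_m|\le C .
\]
In particular $q$ is continuous on $\overline\D$, and \eqref{q} holds there with $F$ as in Lemma \ref{fixed}.
\end{lem}

\begin{proof}
Let $\epsilon(z)=\sup_{\mu\in\mathcal C}|\mu(z)|$. Finite combinations of the $e_m$ are dense in $H$, so by \eqref{sup} the bounded function $\epsilon$ tends to $0$ as $|z|\to1$. The same is true of $D(\epsilon^2)$, because $G$ is an invariant kernel of total mass one. Choose $t<1$ such that $\frac4\delta D(\epsilon^2)\le\frac1{2A}$ for $|z|\ge t$.

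We split the integral in \eqref{hineq} at $|w|=t$. For $|w|<t$ we have $|K(z,w)|\le C_tu(z)^2$. Therefore
\[
h\le C_1u^{3/2}+\frac{1}{2A}\Kcal h ,
\]
where $C_1$ depends only on $t$ and $\delta$. Iterating $j$ times and using \eqref{FR}, $\Kcal1\le A$ and $h\le1$, we get $h\le2C_1u^{3/2}+2^{-j}$. So $h\le2C_1u^{3/2}$.

By \eqref{powers}, $D(u^3)=u^2/2$. Hence $|F|\le C_2u^{7/2}$. This makes \eqref{q} converge dominatedly for $z\in\overline\D$. Expanding it in powers of $z$, we find
\[
\sum_m(m+1)^{1/4}|a_m|\le C_3\int_\D|F|\sum_m(m+1)^{13/4}|w|^m\,dx\,dy\le C_4\int_\D u^{\frac72-\frac{17}4}\,dx\,dy ,
\]
and the last integral is finite.
\end{proof}

Lemma \ref{reg} applies to each admissible $V$, with $\mathcal C=V_1$. Its constant cannot be independent of $\mathcal C$, since admissibility is M\"obius invariant. The next bound is uniform.

\begin{pro}\label{hardy}
There is a constant $C(n,\delta)$ such that, for every $(n,\delta)$-admissible $V$ and every $\mu=\frac14u^2\bar q\in V_1$,
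\[
\int_{S^1}|\mom_\mu|^{1/2}d\theta\le\int_{S^1}|q|^{1/2}d\theta\le C(n,\delta).
\]
\end{pro}

\begin{proof}
The first inequality is clear. Let $\{w_j\}$ be a maximal $1$-separated set in the hyperbolic metric. Let $B_j$ and $B_j'$ be the balls of radii $1$ and $2$ about $w_j$. The $B_j$ cover $\D$, and the $B_j'$ have bounded overlap. Below, $C$ denotes absolute constants.

Let $\Pi(\zeta,w)=u(w)|1-\zeta\bar w|^{-2}$ be the Poisson kernel. By Harnack's inequality, $\Pi(\zeta,w)\le C\,\Pi(\zeta,w_j)$ for $w\in B_j$. So for $\zeta\in S^1$, formula \eqref{q} gives
\[
|q(\zeta)|\le C\sum_j\Pi(\zeta,w_j)^2\int_{B_j}|F|\,dA .
\]
The square root is subadditive and $\int_{S^1}\Pi(\zeta,w_j)\,d\theta=2\pi$. Hence
\[
\int_{S^1}|q|^{1/2}d\theta\le C\sum_j\Big(\int_{B_j}|F|\,dA\Big)^{1/2}
\le\frac{C}{\sqrt\delta}\sum_j\Big(\sup_{B_j}h\Big)^{1/2}\Big(\int_{B_j}D(h^2)\,dA\Big)^{1/2}.
\]
For $\nu\in H$, the value $|\nu(z)|$ is at most $C$ times the integral of $|\nu|$ over the ball of radius $1$ about $z$. This is the mean value inequality at $z=0$, and it follows elsewhere by M\"obius invariance. Thus $\sup_{B_j}h\le C\int_{B_j'}h\,dA$. By the Cauchy-Schwarz inequality and \eqref{hineq},
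\[
\int_{S^1}|q|^{1/2}d\theta\le\frac{C}{\sqrt\delta}\Big(\int_\D h\,dA\Big)^{1/2}\Big(\int_\D h^2\,dA\Big)^{1/2}\le\frac{Cn}{\delta}.\qedhere
\]
\end{proof}

\subsection{Momenta and Killing fields}
In this subsection $N$ is a complete connected Riemannian manifold of dimension $2\le n<\infty$, and $f:N\to T_0(1)$ is a totally geodesic isometric immersion with $f(x_0)=o$. We identify tangent vectors of $N$ with their images. For $x\in N$, let $\psi_x$ be the normalized representative of $f(x)$, and put
\[
V_x=\{\mu_Y:Y\in T_xN\}\subset H .
\]
Since $f$ is totally geodesic, (T1) shows that $N$ has negative curvature and that $V_x$ is $(n,\delta)$-admissible for some $\delta>0$. The constant $\delta$ can be chosen uniformly on compact subsets of $N$.

\begin{lem}\label{C3}
Every $\psi_x$ is a $C^3$ diffeomorphism of $S^1$.
\end{lem}

\begin{proof}
We first note that $Y\mapsto\mu_Y$ is continuous from $TN$ to $H$. Indeed, by (T3), $v_Y$ depends continuously on $Y$ in the uniform norm. By \eqref{vn}, the coefficients of $\mu_Y$ are then continuous in $Y$. The norm $|\mu_Y|_g=|Y|$ is continuous as well, and these two facts imply continuity in $H$.

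Let $\gamma:[0,1]\to N$ be a smooth path from $x_0$ to $x$, with $|\dot\gamma|$ bounded. The union of the unit balls of the spaces $V_{\gamma(t)}$ is compact, so Lemma \ref{reg} holds with one constant along $\gamma$. By \eqref{vn}, the Fourier coefficients of $v_t=v_{\dot\gamma(t)}$ satisfy $\sum_k|k|^{13/4}|(v_t)_k|\le C$ uniformly in $t$. Each coefficient is continuous in $t$, so $t\mapsto v_t$ is continuous with values in $C^3(S^1)$. By (T3), $\psi_{\gamma(t)}$ is the flow of $v_t$ starting at the identity. It is therefore a $C^3$ diffeomorphism.
\end{proof}

For $Y\in T_xN$ we can now define the \emph{momentum}
\[
M_Y=(\mom_{\mu_Y}\circ\psi_x)\,(\psi_x')^2\in C(S^1),
\]
where $\psi_x'$ is the derivative in the angular coordinate. The map $Y\mapsto M_Y$ is linear on $T_xN$, and it is injective by \eqref{pair}. A change of variable gives
\begin{equation}\label{casimir}
\int_{S^1}|M_Y|^{1/2}d\theta=\int_{S^1}|\mom_{\mu_Y}|^{1/2}d\theta .
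\end{equation}
For a smooth vector field $\xi\,\partial_\theta$ on $S^1$, define a vector field $\xi_N$ on $N$ by
\begin{equation}\label{xiN}
g(\xi_N,Y)=\int_{S^1}M_Y\,\xi\,d\theta\qquad(Y\in TN).
\end{equation}

The next lemma combines two classical ideas: conservation of momentum for a right-invariant metric (see \cite{KW09,GBR15}), and projection of Killing fields to a totally geodesic submanifold \cite[Chapter VII, \S8]{KN69}. We give a proof, because the isometries involved do not act smoothly in the time parameter at a general point of $T_0(1)$.

\begin{lem}\label{killing}
Each $\xi_N$ is a Killing field of $N$, and these fields span every tangent space of $N$.
\end{lem}

\begin{proof}
Let $\phi_s$ be the flow of $\xi$, and let $\psi=\psi_x$. By Lemma \ref{C3}, $\psi\circ\phi_s\circ\psi^{-1}$ is the flow of the $C^2$ vector field $\psi_*\xi=(\psi'\xi)\circ\psi^{-1}$. By (T4), the curve
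\[
s\mapsto\tau_{\phi_s}f(x)=\tau_\psi[\psi\circ\phi_s\circ\psi^{-1}]
\]
is $C^1$, and its initial velocity $Z(x)$ is the image of $\psi_*\xi$ under $d\tau_\psi$. By \eqref{pair}, for $Y\in T_xN$,
\[
g(Z(x),Y)=\int_{S^1}\mom_{\mu_Y}\,\psi_*\xi\,d\theta=\int_{S^1}M_Y\,\xi\,d\theta=g(\xi_N,Y).
\]

Let $\gamma$ be a geodesic of $N$, so that $f\circ\gamma$ is a geodesic of $T_0(1)$. Let $t_0,t_1$ be close. The distance between $\tau_{\phi_s}f(\gamma(t_0))$ and $\tau_{\phi_s}f(\gamma(t_1))$ does not depend on $s$. The squared distance is smooth near the diagonal \cite{Lan99}, so the first variation formula shows that $g(Z,\dot\gamma)$ has the same value at $t_0$ and $t_1$. Thus
\begin{equation}\label{conserved}
g(\xi_N,\dot\gamma)\ \text{ is constant along every geodesic $\gamma$ of $N$.}
\end{equation}

This forces $\xi_N$ to be smooth. Given $x$, choose $x_1,\dots,x_n$ in a convex neighborhood of $x$ such that the vectors $\exp_x^{-1}x_j$ form a basis. For $y$ near $x$, \eqref{conserved} gives
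\[
g\big(\xi_N(y),\exp_y^{-1}x_j\big)=-g\big(\xi_N(x_j),\exp_{x_j}^{-1}y\big),
\]
and the right side is smooth in $y$. Differentiating \eqref{conserved} now gives $g(\nabla_Y\xi_N,Y)=0$ for all $Y$, so $\xi_N$ is a Killing field.

Finally, if $Y$ is orthogonal to all $\xi_N$, then $M_Y=0$ by \eqref{xiN}, and so $Y=0$.
\end{proof}

\subsection{Proof of Theorem \ref{mt-4}}

\begin{proof}
Suppose that $f:N\to T_H(1)$ is a totally geodesic isometric immersion, with $N$ connected of dimension $2\le n<\infty$. By (T1) we may assume that $f(x_0)=o$.

We first reduce to the case where $N$ is complete. The space $T_0(1)$ is homogeneous, so it is geodesically complete. Its curvature is negative, so the differential of $\exp_o$ is everywhere injective \cite[Chapter IX]{Lan99}. By (T2), the restriction of $\exp_o$ to $V=df(T_{x_0}N)$ is a real analytic immersion. Near $0$ it parametrizes a piece of $f(N)$. Its second fundamental form therefore vanishes near $0$, and hence on all of $V$. In the induced metric on $V$, the lines through $0$ are geodesics defined for all time. So $V$ is complete by the Hopf-Rinow theorem, and we replace $N$ by $V$.

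Killing fields on a complete manifold are complete. By Lemma \ref{killing}, the orbits of the isometry group of $N$ are open, so $N$ is homogeneous. Hence there is one $\delta>0$ such that all $V_x$ are $(n,\delta)$-admissible. Proposition \ref{hardy} and \eqref{casimir} now give
\begin{equation}\label{bound}
\int_{S^1}|M_Y|^{1/2}d\theta\le C(n,\delta)\qquad\text{for all unit vectors }Y\in TN .
\end{equation}

The Killing fields of $N$ form a finite-dimensional space, so the kernel of $\xi\mapsto\xi_N$ has finite codimension in $C^\infty(S^1)$. By \eqref{xiN}, every $M_Y$ annihilates this kernel. Thus all $M_Y$ lie in one finite-dimensional subspace $W\subset C(S^1)$. On $W$ the function $M\mapsto\int|M|^{1/2}d\theta$ is continuous, homogeneous of degree $\frac12$, and positive away from $0$. So \eqref{bound} implies that the momenta of unit vectors form a bounded subset of $W$. By \eqref{xiN}, every $\xi_N$ has bounded length on $N$.

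By Lemma \ref{killing} we can choose $\xi$ with $\xi_N(x_0)\ne0$. Since $n\ge2$, there is a unit speed geodesic $\gamma$ with $\gamma(0)=x_0$ and $\dot\gamma(0)\perp\xi_N(x_0)$. Along $\gamma$ the field $\xi_N$ is a Jacobi field, so
\[
\frac12\frac{d^2}{dt^2}|\xi_N|^2=|\nabla_{\dot\gamma}\xi_N|^2-g\big(R(\xi_N,\dot\gamma)\dot\gamma,\xi_N\big)\ge0,
\]
with strict inequality at $t=0$. Then $|\xi_N|^2$ is a bounded convex function on the real line that is not constant. This is a contradiction.
\end{proof}

\begin{remark}\label{last}
Geodesics are totally geodesic submanifolds of dimension one. There are also proper totally geodesic submanifolds of infinite dimension. For instance, right translation by $z\mapsto-z$ is an isometry of $T_0(1)$, and its fixed set is tangent at $o$ to the closed span of $e_0,e_2,e_4,\dots$.

Huang and Wu \cite{HW18} also raise their question for the Teichm\"uller space of a closed surface. Our proof depends on the homogeneity of $T_H(1)$ and does not settle that case. A recent finiteness theorem for algebraic totally geodesic curves in moduli space is proved in \cite{HZ26}.
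\end{remark}

\end{document}
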